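# A short proof of the Gurevich–Segal theorem on the pole at $s=2$ of the standard $L$-function of $G_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Segal proved that the standard $L$-function of a cuspidal representation of $G_2$ has a pole at $s=2$ exactly when its Rallis–Schiffmann lift is nonzero, and they determined when the pole is double. We give a short proof. Like theirs, it starts from Segal's Rankin–Selberg integral. The passage from the pole to the lift then takes two elementary unfoldings and the first-order Taylor expansion of one holomorphic function.

## 1. The theorem

Let $F$ be a number field with adele ring $\mathbb A$, and let $\psi$ be a nontrivial character of $F\backslash\mathbb A$. For an $F$-group $X$, write $[X]=X(F)\backslash X(\mathbb A)$. Let $G$ be the split group of type $G_2$. It acts on the space $\mathbb V$ of split octonions of trace zero, preserving the quadratic form $\mathbf q(u)=u^2$.

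The Weil representation $\omega$ of $\widetilde{SL_2}(\mathbb A)\times G(\mathbb A)$ on the Schwartz space $\mathcal S(\mathbb V(\mathbb A))$ satisfies
$$
\omega(n(b),g)\phi(u)=\psi(b\,\mathbf q(u))\,\phi(g^{-1}u),\qquad n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}.
$$
Put $\theta_\phi(h,g)=\sum_{u\in\mathbb V(F)}\omega(h,g)\phi(u)$. The Rallis–Schiffmann lift $RS_\psi(\pi)$ of a cuspidal representation $\pi$ of $G(\mathbb A)$ is spanned by the functions
$$
\theta(\phi,\varphi)(h)=\int_{[G]}\theta_\phi(h,g)\varphi(g)\,dg,\qquad \varphi\in\pi .
$$
The lift $RS_\psi(\sigma)$ of a genuine cuspidal representation $\sigma$ of $\widetilde{SL_2}(\mathbb A)$ is spanned by the functions $g\mapsto\int_{[SL_2]}\theta_\phi(h,g)\overline{\xi(h)}\,dh$ with $\xi\in\sigma$. This lift is extended to the whole discrete spectrum in [GG, §12.7].

By Waldspurger [W], the genuine discrete spectrum of $\widetilde{SL_2}$ is
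$$
\bigoplus_\tau\mathcal A_\tau\ \oplus\ \bigoplus_\chi\mathcal A_\chi .
$$
Here $\tau$ runs over the cuspidal representations of $PGL_2(\mathbb A)$, and $\mathcal A_\tau$ is the near equivalence class attached to $\tau$ and $\psi$. The index $\chi$ runs over the Hecke characters with $\chi^2=1$, and $\mathcal A_\chi$ is the corresponding space of unary theta series. Let $V_\tau$ and $V_\chi$ be the lifts of these spaces to $G$, and let $\chi_0$ be the trivial character.

Write $L^S(s,\pi)$ for the partial $L$-function attached to the seven-dimensional representation $\mathrm{st}$ of $G_2(\mathbb C)$.

**Theorem** (Gurevich–Segal [GS]). *Let $\pi$ be an irreducible cuspidal representation of $G(\mathbb A)$.*

1. *$L^S(s,\pi)$ has a pole at $s=2$ if and only if $RS_\psi(\pi)\neq0$.*
2. *The pole has order at most $2$. It has order $2$ if and only if $\pi\subset V_{\chi_0}$.*

### Previous work

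That a nonzero lift forces a pole follows from the work of Rallis and Schiffmann [RS]. The difficulty is the converse. The only proof I know is that of [GS]. It uses Segal's integral [S1], which generalizes [GS0] and involves an Eisenstein series $\mathcal E_P$ on a form of $\mathrm{Spin}_8$ attached to an étale cubic algebra $E$. The three types of $E$ are treated separately.

* Cubic fields are excluded by Segal's determination of the poles of $\mathcal E_P$ [S2].
* For $E=F\times K$ with $K$ a field, the proof uses the structure of local degenerate principal series, a Siegel–Weil identity, a regularized theta lift from $SL_2$ to $SO_8$, and a see-saw.
* For $E=F^3$, the series $\mathcal E_P$ has a double pole, so an identity of leading terms cannot detect a simple pole of $L^S$. Here the proof uses Fourier–Jacobi coefficients, a Shalika period, the theta correspondence in $E_6$, the tower of theta lifts for $G_2$, and Ginzburg's integral for generic representations.

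### What is new

Our contribution is a proof of the converse that uses none of the tools in this list. The main step is Proposition 3. It controls the whole polar part of $\mathcal E_P$, for all $E$ and all sections at once. The case $E=F^3$ reduces to one linear relation among four vectors. The regularized theta lift and the see-saw are replaced by an unfolding with two orbits (Lemma 2).

Comparing degenerate Eisenstein series by viewing them as residues of the Borel series is a known method; see Ikeda [I] and Jiang [J]. It is used in [GS], with the reflection of Step 3 below, for the leading terms of spherical sections. The additional idea here is to use the three triality-conjugate parabolic subgroups together.

## 2. Quoted results

We use standard facts about Eisenstein series, stated in §4, and the following three results. All three precede [GS] and are also inputs there.

For an étale cubic $F$-algebra $E$, let $H=H_E$ be the associated simply connected quasi-split group of type $D_4$. It contains $G$. Let $P\subset H$ be the Heisenberg parabolic subgroup. Let $\mathcal E_P(f,y)$ be the Eisenstein series of a section $f$ of the normalized induced representation
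$$
\operatorname{Ind}_{P(\mathbb A)}^{H(\mathbb A)}\delta_P^{(y+3/2)/5}.
$$

**(A) The integral representation** ([S1], with [Ga, Theorem 3.1]). *Let $\pi$ be irreducible and cuspidal, and let $S$ be large enough. There are $E$, $\varphi\in\pi$ and $f$ such that*
$$
\int_{[G]}\varphi(g)\,\mathcal E_P(f,y)(g)\,dg=L^S(2+y,\pi)\,d(y),
$$
*with $d$ holomorphic and nonzero at $y=0$.*

The normalizing factor of [S1] is finite and nonzero at $y=0$ and has been absorbed into $d$.

**(B) Satake parameters of lifts** ([RS]; [GG] for the noncuspidal part of $\mathcal A_\chi$). *The spaces $V_\tau$ and $V_\chi$ consist of square-integrable automorphic forms. If a cuspidal $\pi$ is isomorphic to a summand of one of them, then for almost all $v$ the eigenvalues of $\mathrm{st}(t_{\pi_v})$ are*
$$
q_v,\quad 1,\quad q_v^{-1},\quad b_v^{\pm1}q_v^{1/2},\quad b_v^{\pm1}q_v^{-1/2}.
$$
*For $V_\tau$, the numbers $b_v^{\pm1}$ are the Satake eigenvalues of $\tau_v$. For $V_\chi$, one has $b_v=\chi_v(\varpi_v)q_v^{1/2}$.*

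**(C) Containment** ([GG, Theorem 16.1]). *An irreducible cuspidal representation that is nearly equivalent to a summand of $V_{\chi_0}$ is contained in $V_{\chi_0}$.*

We use (C) only in the last sentence of the proof, to pass from "isomorphic to a summand of" to "contained in". Part (1) and the bound on the order do not depend on it.

**Conventions.** As in [GS], we enlarge $S$ when needed. This does not change the order at $s=2$. Indeed, an unramified $\pi_v$ is unitary, and it is nontrivial by strong approximation. By the classification in [Mu], the eigenvalues of $\mathrm{st}(t_{\pi_v})$ then have absolute value at most $q_v$.

Sections will be flat and finite under a maximal compact subgroup. If the integral in (A) is holomorphic at $0$ for all such sections, it is holomorphic at $0$ for all smooth holomorphic sections. This follows from Taylor expansion in $y$ and continuity in the section [La].

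## 3. Two unfoldings

We recall the classical description of the orbits of $G$ on $\mathbb V$ (see [Ja], [RS]). For each $a\in F$, the nonzero vectors $u\in\mathbb V(F)$ with $\mathbf q(u)=a$ form one $G(F)$-orbit. Fix a vector $u_a$ in this orbit, with stabilizer $G_a$.

* If $a\ne0$, then $G_a$ is a form of $SL_3$. The map $g\mapsto g^{-1}u_a$ identifies $G_a(\mathbb A)\backslash G(\mathbb A)$ with the closed subset $\{\mathbf q=a\}$ of $\mathbb V(\mathbb A)$.
* The stabilizer of the line $Fu_0$ is a maximal parabolic subgroup $P_1$. If $U_1$ is its unipotent radical, then $G_0=SL_2\ltimes U_1$.

For a cusp form $\varphi$ on $G$, define the periods
$$
\varphi_a(g)=\int_{[G_a]}\varphi(mg)\,dm .
$$
Cuspidality along $U_1$ gives $\varphi_0=0$.

The first lemma goes back to [RS]. We include its proof.

**Lemma 1.** *The space $RS_\psi(\pi)$ is cuspidal. It is zero if and only if $\varphi_a=0$ for all $\varphi\in\pi$ and all $a\in F^\times$.*

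*Proof.* The $a$-th Fourier coefficient of $\theta_\phi$ along $n(b)$ is the subsum over the vectors with $\mathbf q(u)=a$. The vector $u=0$ contributes nothing to the lift, because $\int_{[G]}\varphi=0$. Unfolding the remaining orbit gives, for every $a\in F$,
$$
\int_{F\backslash\mathbb A}\theta(\phi,\varphi)(n(b)h)\,\psi(-ab)\,db
=\int_{G_a(\mathbb A)\backslash G(\mathbb A)}(\omega(h,1)\phi)(g^{-1}u_a)\,\varphi_a(g)\,dg .
$$
The unfolding is justified by the rapid decay of $\varphi$.

For $a=0$ the right side vanishes, so the lift is cuspidal. For $a\neq0$, the period $\varphi_a$ is a continuous function on a closed subset of $\mathbb V(\mathbb A)$. The right side therefore vanishes for all $\phi$ and $h$ exactly when $\varphi_a=0$. ∎

**Lemma 2.** *Let $Q\subset H$ be the maximal parabolic subgroup attached to an outer vertex of the Dynkin diagram that is fixed by the Galois group. Let $\mathcal E_Q$ be an Eisenstein series induced from the characters $\delta_Q^z$. Let $\varphi$ be a cusp form on $G$ with $\varphi_a=0$ for all $a\in F^\times$. Then, identically in $z$,*
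$$
\int_{[G]}\varphi(g)\,\mathcal E_Q(g)\,dg=0 .
$$

*Proof.* The vertex defines an eight-dimensional orthogonal representation $W$ of $H$ over $F$. The group $Q$ is the stabilizer of an isotropic line, and $Q(F)\backslash H(F)$ is the set of all isotropic lines in $W(F)$.

The only nontrivial eight-dimensional representation of $G$ is $\mathbb V\oplus\mathbf 1$. After scaling the form on $W$, we may therefore write
$$
W=\mathbb V\perp Fe,
$$
where the form restricts to $\mathbf q$ on $\mathbb V$, and $e$ is a $G$-fixed vector of some norm $-a\neq0$.

An isotropic line either lies in $\mathbb V$ or is spanned by a unique vector $u+e$ with $\mathbf q(u)=a$. So $G(F)$ has two orbits on $Q(F)\backslash H(F)$, with stabilizers $P_1(F)$ and $G_a(F)$. Let $\gamma_0,\gamma_1$ be corresponding representatives, and let $f_z$ be the section defining $\mathcal E_Q$. For $\operatorname{Re}z\gg0$ the integral unfolds to
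$$
\int_{P_1(F)\backslash G(\mathbb A)}\varphi(g)f_z(\gamma_0g)\,dg
+\int_{G_a(F)\backslash G(\mathbb A)}\varphi(g)f_z(\gamma_1g)\,dg .
$$

The groups $U_1$ and $G_a$ have no nontrivial algebraic characters. Hence $f_z(\gamma_0g)$ is left $U_1(\mathbb A)$-invariant and $f_z(\gamma_1g)$ is left $G_a(\mathbb A)$-invariant. The first integral vanishes by cuspidality, and the second because $\varphi_a=0$. The lemma follows by meromorphic continuation. ∎

## 4. The polar part of the Rankin–Selberg integral

**Proposition 3.** *Let $\varphi$ be a cusp form on $G$ with $\varphi_a=0$ for all $a\in F^\times$. Then, for every $E$ and every section $f$, the function*
$$
y\longmapsto\int_{[G]}\varphi(g)\,\mathcal E_P(f,y)(g)\,dg
$$
*is holomorphic at $y=0$.*

### Coordinates

Write $E=E_1\times\dots\times E_r$ as a product of fields, so that $r\in\{1,2,3\}$. Let $B=TN$ be a Borel subgroup of $H$ contained in $P$.

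Over $\overline F$ there is one central simple root $\beta$, and there are three outer simple roots. The outer roots form $r$ Galois orbits. Choose representatives $\alpha_1,\dots,\alpha_r$, where $\alpha_i$ has field of definition $E_i$. The relative roots correspond to the Galois orbits of absolute roots. Each has a rank-one subgroup of the form $\operatorname{Res}_{k/F}SL_2$. Let $w_\beta,w_1,\dots,w_r$ be the simple reflections of the relative Weyl group.

Let $\lambda$ range over the Galois-invariant elements of $X^*(T)\otimes\mathbb C$. All pairings below are with absolute coroots, and they depend only on the Galois orbit of the coroot. We write $\lambda=(y;x_1,\dots,x_r)$ in the affine coordinates
$$
y=\langle\lambda,\beta^\vee\rangle,\qquad x_i=\langle\lambda,\alpha_i^\vee\rangle-1 .
$$
"The origin" means the point $y=x_1=\dots=x_r=0$. We have
$$
w_\beta(y;x_1,\dots,x_r)=(-y;\,x_1+y,\dots,x_r+y).\tag{1}
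$$
If $E_j=F$, then $w_j$ fixes the coordinates $x_i$ with $i\ne j$, and acts on the other two by
$$
y\mapsto y+x_j+1,\qquad x_j\mapsto -x_j-2.\tag{2}
$$

### Standard facts about the Borel Eisenstein series

Fix a maximal compact subgroup $\mathbf K\subset H(\mathbb A)$ in good position. Identify flat sections of $\operatorname{Ind}_{B(\mathbb A)}^{H(\mathbb A)}\lambda$ with their restrictions $f$ to $\mathbf K$. Let $\mathcal E(f,\lambda)$ be the Eisenstein series, and let $M(w,\lambda)$ be the global intertwining operators. These operators preserve $\mathbf K$-types, so $M(w,\lambda)f$ stays in a fixed finite-dimensional space as $\lambda$ varies.

**(E1) General theory** [MW, II.1.7, I.4.10, IV.1.8–1.10]. One has
$$
\mathcal E(f,\lambda)=\mathcal E(M(w,\lambda)f,w\lambda),\qquad M(ww',\lambda)=M(w,w'\lambda)M(w',\lambda).
$$
The singularities of $\mathcal E$ are those of its constant term along $B$. Thus, if a polynomial $D$ makes every $D(\lambda)M(w,\lambda)f$ holomorphic near a point, then $D(\lambda)\mathcal E(f,\lambda)$ is holomorphic there. It has locally uniformly moderate growth, so its integral against a cusp form on $G$ is also holomorphic.

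**(E2) Rank one.** For a simple root $\alpha$ with field of definition $k$, the operator $M(w_\alpha,\lambda)$ is induced from the intertwining operator of $SL_2$ over $k$, with parameter $z=\langle\lambda,\alpha^\vee\rangle$. It is holomorphic at every real $z\geq0$, except for a simple pole at $z=1$. At $z=0$ it equals $-1$.

Indeed, on a factorizable vector the operator is a ratio of partial zeta functions $\zeta_k^\Sigma(z)/\zeta_k^\Sigma(z+1)$ times finitely many local integrals, which converge for $\operatorname{Re}z>0$. The value at $z=0$ is classical; see [KS, Proposition 6.3].

**(E3) Degenerate series are residues.** Let $R$ be a standard maximal parabolic subgroup with Levi factor $L$, and let $\rho_L$ be half the sum of the positive roots of $L$. Put
$$
D_R(\lambda)=\prod_\alpha\bigl(\langle\lambda,\alpha^\vee\rangle-1\bigr),
$$
with one factor for each Galois orbit of simple roots of $L$. Let $\ell_R$ be the line on which all these factors vanish. Then $D_R\,\mathcal E(f,\cdot)$ is holomorphic at all points of $\ell_R$ outside a discrete set, and
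$$
D_R(\lambda)\,\mathcal E(f,\lambda)\big|_{\ell_R}=c_R\,\mathcal E_R(f^R,\lambda),\qquad
f^R(k)=\int_{\mathbf K\cap L(\mathbb A)}f(mk)\,dm .
$$
Here $c_R$ is a nonzero constant, and $\mathcal E_R$ is the series induced from the character $\lambda-\rho_L$ of $R(\mathbb A)$. Every flat section for $R$ is of the form $f^R$.

This is induction in stages, combined with Langlands' computation that the residue at $\rho_L$ of the Borel series of $L$ is constant (see [Lai] for quasi-split groups). Only the longest Weyl element of $L$ contributes to the constant term of that residue, and its operator at $\rho_L$ projects onto the trivial representation.

For $R=P$ we have $D_P=x_1\cdots x_r$, and $\ell_P$ is the $y$-axis. On this axis $\lambda-\rho_L=(y+\frac32)\varpi_\beta$, where $\varpi_\beta$ is the fundamental weight. Since $\delta_P=|\varpi_\beta|^5$, the coordinate $y$ agrees with the variable in (A).

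### Proof of Proposition 3

For a function $\Xi$ of moderate growth on $[H]$, write $Z(\Xi)=\int_{[G]}\varphi(g)\Xi(g)\,dg$. Put
$$
D(\lambda)=\prod_{i=1}^r x_i(x_i+y).
$$

**Step 1. The function $D(\lambda)\mathcal E(f,\lambda)$ is holomorphic near the origin.**

At the origin, the value of $\langle\lambda,\gamma^\vee\rangle$ for a positive root $\gamma$ of $D_4$ is the number of outer simple roots occurring in $\gamma$. This number is $0$, $1$, $2$ or $3$. It equals $1$ exactly on the Galois orbits of the roots $\alpha_i$ and $\alpha_i+\beta$. For these roots, $\langle\lambda,\gamma^\vee\rangle-1$ equals $x_i$ and $x_i+y$ respectively.

A reduced expression for $w$ factors $M(w,\lambda)$ into rank-one operators. There is one factor, with parameter $\langle\lambda,\gamma^\vee\rangle$, for each Galois orbit of positive roots $\gamma$ with $w\gamma<0$. By (E2), $D(\lambda)M(w,\lambda)f$ is holomorphic near the origin. Now apply (E1).

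**Step 2. Division by $y$.**

By (1), the polynomial $D$ is $w_\beta$-invariant. So the functional equation gives
$$
D(\lambda)\,\mathcal E(f,\lambda)=D(w_\beta\lambda)\,\mathcal E(M(w_\beta,\lambda)f,w_\beta\lambda),
$$
and both sides are holomorphic near the origin. On the hyperplane $y=0$ we have $w_\beta\lambda=\lambda$ and $M(w_\beta,\lambda)=-1$. There $D\mathcal E$ equals its own negative, so it vanishes. Therefore
$$
\Phi_f(\lambda)=\frac1y\,Z\bigl(D(\lambda)\mathcal E(f,\lambda)\bigr)
$$
is holomorphic near the origin, and it satisfies
$$
\Phi_f(\lambda)=-\Phi_{M(w_\beta,\lambda)f}(w_\beta\lambda).\tag{3}
$$

On the $y$-axis, $D/D_P$ equals $y^r$. Hence (E3) gives
$$
\Phi_f(y;0,\dots,0)=c_P\,y^{r-1}\,Z\bigl(\mathcal E_P(f^P,y)\bigr).\tag{4}
$$
It thus suffices to show that, for every $f$, the left side of (4) vanishes to order at least $r-1$ at $y=0$. **If $r=1$, there is nothing more to prove.**

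**Step 3. Lines on which $\Phi_f$ vanishes.**

Suppose that $E_j=F$. Let $\mu_j$ be the vector with $y=1$, $x_j=-1$ and all other coordinates $0$. We claim that, for every $f$,
$$
\Phi_f(t\mu_j)=0\qquad\text{for all small }t.\tag{5}
$$

Let $Q$ be the maximal parabolic subgroup attached to $\alpha_j$, so that $D_Q=(y-1)\prod_{i\neq j}x_i$. By (2), the reflection $w_j$ carries the line $\mathbb C\mu_j$ onto $\ell_Q$, and
$$
D_Q(w_j\lambda)=(x_j+y)\prod_{i\neq j}x_i .
$$
By (E2), we can write $x_jM(w_j,\lambda)f=\sum_k m_k(\lambda)f_k$, with finitely many fixed sections $f_k$ and with each $m_k$ holomorphic near the origin. The functional equation for $w_j$ now reads
$$
y\,\Phi_f(\lambda)=\prod_{i\ne j}(x_i+y)\cdot\sum_k m_k(\lambda)\,Z\bigl(D_Q(w_j\lambda)\,\mathcal E(f_k,w_j\lambda)\bigr).
$$

Take $\lambda=t\mu_j$ with $t$ small and nonzero. By (E3), the last factor is $c_Q\,Z(\mathcal E_Q(f_k^Q,w_j\lambda))$, which is zero by Lemma 2. This proves (5) for $t\neq0$, and continuity gives it for $t=0$.

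If $r\geq2$, some $E_j$ equals $F$, so $\Phi_f$ vanishes at the origin. **This settles $r=2$.**

**Step 4. The split case.**

Let $r=3$. Then (5) holds for $j=1,2,3$ and for all $f$. By (3), each $\Phi_f$ also vanishes along the line $\mathbb C\,w_\beta\mu_3$. So the differential of $\Phi_f$ at the origin annihilates $\mu_1$, $\mu_2$ and $w_\beta\mu_3$. By (1),
$$
\mu_1+\mu_2+w_\beta\mu_3=(1;-1,0,0)+(1;0,-1,0)+(-1;1,1,0)=(1;0,0,0).
$$
Hence both $\Phi_f$ and $\partial\Phi_f/\partial y$ vanish at the origin, and $\Phi_f(y;0,0,0)=O(y^2)$. **This settles $r=3$.** ∎

**Remark.** Steps 1 and 2, applied to $\mathcal E$ itself, show that $\mathcal E_P$ has a pole of order at most $r-1$ at $y=0$. This recovers the bounds of [GGJ] and [S2] at this point, which are inputs in [GS].

## 5. Proof of the theorem

**A pole forces a nonzero lift.** Suppose that $RS_\psi(\pi)=0$. By Lemma 1, we have $\varphi_a=0$ for all $\varphi\in\pi$ and all $a\in F^\times$. By Proposition 3, the integral in (A) is holomorphic at $y=0$. Since $d(0)\neq0$, the function $L^S(s,\pi)$ is holomorphic at $s=2$.

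**A nonzero lift forces a pole.** Suppose that $RS_\psi(\pi)\neq0$. The criterion of Lemma 1 is invariant under complex conjugation, so $RS_\psi(\overline\pi)$ is also a nonzero cuspidal space. It is therefore not orthogonal to some irreducible cuspidal $\sigma$ contained in an $\mathcal A_\tau$ or an $\mathcal A_\chi$. That is,
$$
\int_{[SL_2]}\int_{[G]}\theta_\phi(h,g)\,\overline{\varphi(g)}\;\overline{\xi(h)}\,dg\,dh\neq0
$$
for some $\phi$, some $\varphi\in\pi$ and some $\xi\in\sigma$.

Both $\varphi$ and $\xi$ decay rapidly, so we may interchange the integrals. Thus $\pi$ is not orthogonal to $RS_\psi(\sigma)$. A space of square-integrable automorphic forms is semisimple, so $\pi$ is isomorphic to a summand of $V_\tau$ or $V_\chi$. By (B),
$$
L^S(s,\pi)=\zeta^S(s-1)\,\zeta^S(s)\,\zeta^S(s+1)\cdot
\begin{cases}
L^S(s-\tfrac12,\tau)\,L^S(s+\tfrac12,\tau)&\text{for }V_\tau,\\[2pt]
L^S(s-1,\chi)\,L^S(s,\chi)^2\,L^S(s+1,\chi)&\text{for }V_\chi .
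\end{cases}\tag{6}
$$

The function $L^S(s,\tau)$ is holomorphic and nonzero for $\operatorname{Re}s>1$ [JS]. For $\chi\neq\chi_0$, the value $L^S(1,\chi)$ is finite and nonzero. So (6) has a double pole at $s=2$ in the case of $V_{\chi_0}$, and a simple pole in every other case. This completes part (1).

**The order of the pole.** If there is a pole, then $RS_\psi(\pi)\neq0$ by part (1). So (6) holds, and the order is at most $2$. If $\pi\subset V_{\chi_0}$, then (B) gives (6) with $\chi=\chi_0$, and the pole is double.

Conversely, suppose that the pole is double. The argument above shows that $\pi$ is isomorphic to a summand of $V_{\chi_0}$. By (C), we conclude that $\pi\subset V_{\chi_0}$. ∎
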